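\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\bM}{\partial_\infty M}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\CP}{\mathbb{CP}^1}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\pf}{\noindent{\sl Proof: }}
\newcommand{\fin}{\hfill$\diamond$\par\medskip}

\title{The space of $k$-surfaces\\ by way of closed surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

The orbits of the geodesic flow of a closed negatively curved manifold form a foliation in which closed leaves are dense, a generic leaf is dense, and nothing changes topologically when the metric is perturbed. Labourie \cite{L2} proved that the space of $k$-surfaces of a $3$-manifold shares these three properties. This is the principal result of his paper (Th\'eor\`eme F), and our purpose is to give a simpler proof of it.

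Throughout, $N$ is a closed connected $3$-manifold with sectional curvature in $[-a^2,-1]$, $M$ is its universal cover, $\Gamma=\pi_1(N)$, and $0<k<1$. A {\it $k$-surface} is a locally convex immersed surface whose principal curvatures have product $k$, and which is complete when lifted to the unit tangent bundle by its normal. Such surfaces can degenerate to {\it tubes}, which cover the unit normal bundles of geodesics.

\subsection{The asymptotic Plateau problem}

A {\it datum} is a connected surface $Y$ with a local homeomorphism $\phi:Y\to\bM$. It is {\it exceptional} if $\phi$ has a continuous section over the complement of a point. Following the normals of a $k$-surface or tube to infinity produces a datum, which the surface is said to {\it solve}.

\medskip\noindent{\bf Theorem A.} {\sl A simply connected datum has a solution if and only if it is not exceptional. The solution is unique. Pointed solutions converge to a pointed solution if and only if their data converge to its datum, in the sense of \ref{data}.}\medskip

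Labourie proved uniqueness, and existence for several classes of data. Smith \cite{S1} solved the problem completely, in all dimensions and assuming only pinched curvature. We use neither result.

\subsection{Hyperbolic properties of the space of $k$-surfaces}

The pointed $k$-surfaces and tubes of $N$ form a compact space $\cN$, laminated by moving the base point \cite{L1}.

\medskip\noindent{\bf Theorem B} (Labourie). {\sl
\begin{itemize}
\item[(i)] For every integer $p$, the union of the compact leaves of genus greater than $p$ is dense in $\cN$.
\item[(ii)] The points of $\cN$ whose leaf is dense form a dense $G_\delta$.
\item[(iii)] Let $h$ be any metric on $N$ with curvature at most $-c<0$, and let $0<l<c$. There is a homeomorphism, taking leaves to leaves, from $\cN$ to the space of $l$-surfaces of $h$.
\end{itemize}}

Item (iii) covers all metrics near the given one, with $l=k$. Its global form is due to Smith, who derived it from the asymptotic Plateau problem, as we shall.

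The proof in \cite{L2} starts from the Dirichlet problem for discs and a Morse lemma for convex surfaces. It reaches (i) by cutting data along Thurston's laminations and amalgamating Schottky groups. The proof of (iii) in \cite{S1} also rests on a Plateau problem with boundary. We know of no other proof of (i) and (ii).

Here no boundary value problem is solved, and the Morse lemma for convex surfaces is neither used nor reproved. Two short arguments replace these constructions.
\begin{itemize}
\item[-] A closed convex surface of negative Euler characteristic is deformed to a $k$-surface by one degree argument. The unknown is the distance to a fixed outer surface, so convexity alone bounds its second derivatives. The Bonnet--Myers theorem computes the degree.
\item[-] Runge's theorem places any compact part of a datum inside a branched cover of the sphere. Two copies of this cover, joined by necks, form a closed convex surface. The necks both remove the branch points and cut out the given part.
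\end{itemize}
The only result on $k$-surfaces that we quote is the compactness theorem of \cite{L1} for surfaces without boundary, which is already needed to set up Theorem B.

Several ideas are borrowed. Limits of data, convex hulls as barriers, and the use of compactness to attain a supremum come from \cite{L2}. Ends, and the hemispheres that lift to them, come from \cite{S1}, following Kulkarni and Pinkall \cite{KP}. The alternative proved in \ref{nondeg} is Labourie's \cite{L1}. Degree theory is a familiar tool for prescribing curvature; see \cite{RS}. Our necks are a branched version of the connected sum of conformally flat manifolds \cite{Ku}, made convex in the spirit of Anderson \cite{An}. For Runge approximation of locally univalent functions, compare \cite{PR}.

\subsection{Structure of the article}

\noindent{\bf 2}- {\sl Definitions.} Ends, hemispheres and the maximum principle.

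\noindent{\bf 3}- {\sl Compactness and uniqueness.} Solutions are controlled by their data.

\noindent{\bf 4}- {\sl Plateau problem for closed surfaces.} The degree argument.

\noindent{\bf 5}- {\sl Approximation by closed surfaces.} This completes Theorem A.

\noindent{\bf 6, 7, 8}- {\sl Density, genericity, stability.} The three parts of Theorem B.

\section{Definitions}

\subsection{Negative curvature}

Fix $o\in M$, and identify $\bM$ with the unit sphere of $T_oM$ and with $\CP$. A {\it round disc} is an open ball of radius less than $\pi$ in this sphere. Let $G^t$ be the geodesic flow on $UM$, and $v^+\in\bM$ the forward endpoint of $v$. The {\it hemisphere} $H(v)\subset\bM$ consists of the endpoints of the rays making an acute angle with $v$ at its foot. The Busemann function $b_\xi$ vanishes at $o$ and decreases towards $\xi$. Recall that
\begin{equation}\label{bus}
\xi_n\to\xi,\quad x_n\to\eta\in\bM\setminus\{\xi\}\quad\Longrightarrow\quad b_{\xi_n}(x_n)\to+\infty .
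\end{equation}

\begin{lemma}\label{far}
Let $v_n$ be unit vectors at points $x_n\to\eta\in\bM$, with $b_{v_n^+}(x_n)$ bounded below. Then $H(v_n)$ eventually contains any given compact subset of $\bM\setminus\{\eta\}$.
\end{lemma}
\pf If the angle at $x$ between $o$ and $\xi$ is at least $\varepsilon$, triangle comparison gives $b_\xi(x)\le c(\varepsilon)-d(o,x)$. So the angle at $x_n$ between $o$ and $v_n^+$ tends to $0$. By (\ref{bus}), so does the angle between $o$ and the points of the compact set, uniformly.\fin

We use the following theorem of Anderson and Bowditch \cite{An}, \cite[\S2.5]{Bo}. {\sl If $Q\subset\bM$ is closed and has at least two points, its closed convex hull $C(Q)\subset M$ lies within a distance, depending only on $a$, of the union of the geodesics with both ends in $Q$.} Thus $C(Q)$ accumulates exactly on $Q$, and tends to $\eta$ when $Q$ shrinks to a point $\eta$.

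\subsection{The space of $k$-surfaces}

A {\it convex surface} is an immersion $f:Y\to M$ of a connected surface without boundary, with a unit normal $\nu:Y\to UM$, such that $A=\nabla\nu$ is positive definite and the metric induced by $\nu$ is complete. Its {\it curvature} is $\det A$, and it is a {\it $k$-surface} if $\det A=k$. A {\it tube} is a covering $\nu$ of the unit normal bundle of a complete geodesic; here $f$ denotes the foot of $\nu$. In both cases we put
$$\phi(y)=\nu(y)^+,\qquad u(y)=b_{\phi(y)}(f(y)).$$

A {\it solution} is a simply connected $k$-surface or tube. Let $\cM$ be the set of pointed solutions $(\nu,y)$ up to reparametrisation. A sequence $(\nu_n,y_n)$ converges to $(\nu,y)$ if there are smooth maps $j_n$ into $Y_n$, defined on an exhaustion of $Y$, such that $j_n(y)=y_n$ and $\nu_nj_n\to\nu$ smoothly on compact sets. Put $\cN=\cM/\Gamma$. The {\it leaf} of $\nu$ is the image of $Y$ in $\cN$ under $y\mapsto(\nu,y)$. It is the quotient of $Y$ by all its symmetries in $\Gamma$, the minimal representative of \cite{L2}.

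\begin{theorem}[\cite{L1}; see also {\cite[\S1.1]{S2}}]\label{lab}
Every sequence in $\cM$ with $f_n(y_n)$ bounded has a convergent subsequence. The space $\cN$ is compact, metrisable, and laminated by its leaves.
\end{theorem}

This is the topology of \cite{L2}: both are compact, and both inject continuously into the space of infinite jets of surfaces.

\subsection{Parallel surfaces and ends}

Let $\nu$ be a convex surface or a tube. For $r>0$, the map $f_r=\exp(r\nu)$ is an immersion. Its shape operator satisfies the Riccati equation $A_r'+A_r^2=W$, where $1\le W\le a^2$. Hence
\begin{equation}\label{ric}
\tanh r\le A_r\le a\coth(ar),\qquad (\det A_r)'\ge(1-\det A_r)\tr A_r .
\end{equation}
Fix $r_0$ with $\tanh^2r_0>k$.

For a tube, one eigenvalue of $A_r$ tends to $0$ as $r\to0$ and the other is asymptotic to $1/r$, so $\liminf\det A_r\ge1$. It follows from (\ref{ric}) that {\sl every solution has $\det A_r>k$ for all $r>0$.}

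The difference of two symmetric solutions of the Riccati equation evolves by congruences. So an inequality between them propagates forwards and backwards as long as both are defined.

The {\it end} of $\nu$ is $E=Y\times(0,\infty)$, with the metric $dr^2+g_r$ pulled back by $(y,r)\mapsto f_r(y)$. The metrics $g_r$ increase with $r$. By (\ref{ric}), each is bi-Lipschitz to the metric induced by $\nu$, with constants depending only on $r$ and $a$. Thus the sets $\{r\ge\varepsilon\}$ are complete. In particular the exponential maps give a local inverse $\ell_{y,r}$ of $E\to M$ on the open ball of radius $r$ about $f_r(y)$.

\begin{lemma}\label{hemi}
Let a geodesic of $E$ start at $(q,r)$, with $r\ge1$, at an angle $\theta_0<\pi/2$ from $\nabla r$. It exists for all positive time. Its projection to $Y$ converges to a point $p$, which depends continuously on the initial vector and lies within $g_1$-distance $2\theta_0$ of $q$. Its image in $M$ tends to $\phi(p)$.
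\end{lemma}
\pf The function $r$ is convex, so it increases along the geodesic, which therefore exists for all time. The angle $\theta$ with $\nabla r$ satisfies $\dot r=\cos\theta$ and $\ddot r\ge\frac12\sin^2\theta$. Hence $\dot\theta\le-\frac12\sin\theta$, and $\theta$ decays exponentially, uniformly in the geodesic. The projection of the part after time $t$ has $g_{r(t)}$-length at most $\int_t^\infty\sin\theta\le2\theta(t)$. So the projection converges uniformly, and the geodesic is asymptotic to the vertical line over $p$.\fin

Put $H_q=H(G^1\nu(q))$. The lemma gives a section
$$\sigma_q:H_q\to Y,\qquad \phi\,\sigma_q=\mathrm{id},\qquad \sigma_q(\phi(q))=q,$$
with $\sigma_q(\xi)$ jointly continuous in $(q,\xi)$. By invariance of domain $\phi$ is a local homeomorphism, so $(Y,\phi)$ is a datum.

\subsection{The maximum principle}

\begin{lemma}\label{max}
Let $\nu$ be a solution, $t>0$, and $\rho$ a smooth function near $z=f_t(y)$ with $|\nabla\rho|=1$. Parametrise the geodesic directed by $\nabla\rho(z)$ so that it reaches $z$ at time $t$. Let $B_\tau$ solve the Riccati equation along it, with $B_t=\Hess\rho|_{\nabla\rho^\perp}$. Suppose that $B_\tau$ is defined and positive definite on $[0,t]$, and that $\det B_0>k$. Then $y$ is not a local maximum of $\rho\circ f_t$.
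\end{lemma}
\pf At a critical point, $\nabla\rho=\pm G^t\nu(y)$ and the Hessian of $\rho\circ f_t$ is $B_t\mp A_t$. At a local maximum we must have the upper sign and $B_t\le A_t$. Then $B_\tau\le A_\tau$ on $(0,t]$. Letting $\tau\to0$ gives $\det B_0\le k$ for a $k$-surface, and a zero eigenvalue of $B_0$ for a tube.\fin

\section{Compactness and uniqueness}

We prove here all of Theorem A except existence. The main step is the following statement, whose terms are defined in \ref{data}.

\begin{theorem}\label{conv}
Let $(\nu_n,y_n)$ be a sequence in $\cM$.
\begin{itemize}
\item[(a)] If it converges to $(\nu,y)$, its pointed data converge to that of $(\nu,y)$.
\item[(b)] If its pointed data converge to a non-exceptional $(Y,y)$, a subsequence converges to a solution of $(Y,y)$.
\end{itemize}
\end{theorem}

\subsection{Limits of data}\label{data}

A {\it morphism} of data is a continuous map commuting with the maps to $\bM$. Two morphisms from a connected surface which agree at one point are equal, and the same holds for sections. In particular:
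\begin{itemize}
\item[(G)] Let $J$ be a point or a closed Jordan disc inside a round disc $D$. Sections over $D$ and over $\bM\setminus J$ which agree at one point glue to a section over $\bM$.
\end{itemize}

A sequence of pointed data $(Y_n,y_n)$ {\it carries} $(Y,y)$ if, for every connected relatively compact open set $O\ni y$ and all large $n$, there are morphisms $\iota_n:O\to Y_n$ and points $y^n\to y$ with $\iota_n(y^n)=y_n$.

The sequence {\it converges} to a simply connected $(Y,y)$ if it carries $(Y,y)$, and if every simply connected pointed datum carried by a subsequence has a pointed morphism to $(Y,y)$. Two limits map to each other, so they are isomorphic. These notions involve only the topology of $\bM$.

\subsection{Barriers}

\begin{lemma}\label{barrier}
Let $D$ be a round disc and $C=C(\bM\setminus D)$. If $\sigma$ is a section of the datum of a solution over a neighbourhood of $\bar D$, then
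$$u(\sigma(\xi))\ge\inf_Cb_\xi-r_0\qquad(\xi\in D).$$
In particular, the datum of a solution is not exceptional.
\end{lemma}
\pf Consider $m_t(\xi)=d(f_t(\sigma(\xi)),C)-t$ on $\bar D$. For $\xi\in\partial D$, the distance to $C$ is convex and bounded along the ray, hence non-increasing. So $m_t<0$ on $\partial D$ for large $t$.

Suppose that for such a $t$ the maximum $s$ of $m_t$ exceeds $r_0$. It is attained at some $\xi\in D$. Let $p$ be the point of $C$ nearest to $z=f_t(\sigma(\xi))$, and $\Pi$ the image under $\exp_p$ of the plane orthogonal to $[p,z]$. The set $C$ lies on the side of $\Pi$ opposite to $z$, and the second fundamental form of $\Pi$ vanishes at $p$. Near $z$, the function $\rho=d(\cdot,\Pi)$ is smooth and at most $d(\cdot,C)$, with equality at $z$. Thus $\rho\circ f_t$ has a local maximum at $\sigma(\xi)$. This contradicts Lemma \ref{max}, since $B_\tau\ge\tanh(s+\tau)$.

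So $m_t\le r_0$, and $u(\sigma(\xi))=b_\xi(f_t(\sigma(\xi)))+t\ge\inf_Cb_\xi-r_0$.

If there were a section over $\bM\setminus\{\eta\}$, we could let $\bM\setminus D$ shrink to $\eta$. By (\ref{bus}), the lower bound would tend to $+\infty$.\fin

\begin{lemma}\label{unif}
Let $D$ be a round disc and $\xi\in D$.
\begin{itemize}
\item[(a)] Let $\nu_n$ be solutions with sections $\sigma_n$ over $D$, and let $q_n=\sigma_n(\xi_n)$ with $\xi_n\to\xi$. If $f_n(q_n)\to\eta\in\bM$, then $\eta\notin D$, and $H_{q_n}$ eventually contains any given compact subset of $\bM\setminus\{\eta\}$.
\item[(b)] There is an open neighbourhood $V$ of $\xi$ such that $V\subset H_{\sigma(\zeta)}$ for every solution, every section $\sigma$ over $D$, and every $\zeta\in V$.
\end{itemize}
\end{lemma}
\pf (a) By Lemma \ref{barrier} on a smaller disc about $\xi$, and (\ref{bus}), $u_n(q_n)$ is bounded below. So Lemma \ref{far} applies. If $\eta\in D$, the complement of $H_{q_n}$ eventually lies in $D$. Then (G) glues $\sigma_n$ and $\sigma_{q_n}$, and the datum is exceptional.

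(b) Otherwise there is a sequence $q_n$ as in (a) such that no subsequence of $H_{q_n}$ contains a fixed neighbourhood of $\xi$. Extract so that $f_n(q_n)$ converges in $M\cup\bM$. If the limit is in $M$, then $\nu_n(q_n)$ converges to a vector pointing at $\xi$, a contradiction. If it is in $\bM$, we contradict (a).\fin

\subsection{Proof of Theorem \ref{conv}}

(a) Let $j_n$ be the maps defining the convergence. On a relatively compact set, put
$$\iota_n(p)=\sigma_{j_n(p)}(\phi(p)).$$
The angles $\theta_0$ involved tend uniformly to $0$. By Lemma \ref{hemi}, $\iota_n$ is a morphism for large $n$, and $\nu_n\iota_n\to\nu$.

Let $y^n\to y$ satisfy $\phi(y^n)=\phi_n(y_n)$. For $p$ in a small connected neighbourhood of $y$, the point $\sigma_{j_n(p)}(\phi_n(y_n))$ moves continuously in a discrete fibre, so it is constant. Comparing $p=y$ with $p=y^n$ gives $\iota_n(y^n)=y_n$. Thus $(Y,y)$ is carried.

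Let $(Y',y')$ be simply connected and carried by a subsequence, through morphisms $\iota_n'$. By the monodromy theorem, it suffices to show that, for each path $c:[0,1]\to Y'$ from $y'$, the path $\phi'c$ lifts to $Y$ from $y$. Since the set of times up to which it lifts is open, it is enough to extend a lift $\tilde c$ defined on $[0,1)$.

For fixed $t<1$ and large $n$, uniqueness of lifts gives $\iota'_nc(t)=\iota_n\tilde c(t)$. Hence $\nu_n(\iota_n'c(t))\to\nu(\tilde c(t))$. A chart of $Y'$ at $c(1)$ gives sections of the $Y_n$ over a fixed round disc about $\phi'c(1)$. Let $V$ be given by Lemma \ref{unif}(b). For $t$ near $1$, we have $V\subset H_{\iota_n'c(t)}$ for large $n$, and hence $V\subset H_{\tilde c(t)}$. The section $\sigma_{\tilde c(t)}$ extends the lift.

(b) As $(Y,y)$ is carried, there are sections through $y_n$ over a fixed round disc about $\phi(y)$. Suppose that $f_n(y_n)\to\eta\in\bM$ along a subsequence. By Lemma \ref{unif}(a), the sections $\sigma_{y_n}$ show that this subsequence carries $(\bM\setminus\{\eta\},\phi(y))$. This datum then maps to $Y$, which is therefore exceptional. So $f_n(y_n)$ is bounded, and a subsequence converges by Theorem \ref{lab}. By (a), the limit has datum $(Y,y)$.\fin

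\subsection{Uniqueness}

\begin{proposition}\label{uniq}
Two solutions with the same datum are equal.
\end{proposition}
\pf Let $\mathcal P\subset\cM\times\cM$ be the set of pairs with the same pointed datum. We write them as triples $(\nu,\nu',y)$. By Theorem \ref{lab}, Lemma \ref{barrier} and Theorem \ref{conv}, $\mathcal P/\Gamma$ is compact. So $d(f(y),f'(y))\le L$ on $\mathcal P$ for some $L$. The normal rays at $y$ are asymptotic, hence $d(f_\tau(y),f'_\tau(y))\le L$ for all $\tau\ge0$. For $\tau\ge t:=L+1$ we can therefore lift $f'_\tau(y)$ to the end of $\nu$ and define
$$m(\tau)=r\big(\ell_{y,\tau}(f'_\tau(y))\big)-\tau .$$

The number $m(t)$ is a continuous function on $\mathcal P/\Gamma$, so it attains a maximum $s$. At a maximising triple, $\rho\circ f_t'$ has a local maximum at $y$, where $\rho=r\circ\ell_{y,t}$. If $s>0$, this contradicts Lemma \ref{max} for $\nu'$, because $B_\tau$ is the operator $A_{s+\tau}$ of $\nu$ at some point. Thus $m(t)\le0$ for every triple.

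The lifted points describe a unit speed geodesic, so $m$ is non-increasing. Since $d(f'_\tau(y),f_{\tau+u(y)-u'(y)}(y))\to0$, the limit of $m$ is $u(y)-u'(y)$. Hence $u\le u'$. By symmetry $u=u'$, and so $m\equiv0$. The geodesic is therefore vertical. It is asymptotic to the vertical line over $y$, and equals it since the $g_r$ increase. Thus $\nu'(y)=\nu(y)$.\fin

It follows that the whole sequence converges in Theorem \ref{conv}(b).

\section{Plateau problem for closed surfaces}

The datum of a closed convex surface $Z\to N$ means that of a lift $\tilde Z\to M$ to the universal covers. The aim of this section is the following case of \cite[Th\'eor\`eme D]{L2}.

\begin{theorem}\label{closed}
Let $f_0:Z\to N$ be a closed convex surface with $\chi(Z)<0$. There is a $k$-surface $Z\to N$ with the same datum.
\end{theorem}

\subsection{The equation}

Replace $f_0$ by its parallel at distance $r_0$. All levels of the closed end $E_0=Z\times[0,\infty)$ then have curvature greater than $k$. Let $\Sigma\cong Z$ be the level $T$, where $T>2$ will be chosen later. Let $n$ be its normal and $\II$ its second fundamental form. For $0\le s\le T$, let $K^s(x)$ be the curvature of the level $T-s$ at $x$. Extend $K^s$ smoothly to all $s\ge0$, with values greater than $k$.

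We describe a surface by the distance $\lambda$ which its normals travel to reach $\Sigma$. Given $\lambda>0$ on $\Sigma$ with $|\nabla\lambda|<1$, put
$$w=\sqrt{1-|\nabla\lambda|^2},\qquad v=\nabla\lambda+wn,\qquad \nu_\lambda=G^{-\lambda}v\in UN,$$
and let $f_\lambda$ be the foot of $\nu_\lambda$. The orthogonal projection $X\mapsto X^\perp$ from $T\Sigma$ to $v^\perp$ is an isomorphism. Define a symmetric operator $B$ on $v^\perp$ by
\begin{equation}\label{B}
\langle BX^\perp,X^\perp\rangle=\Hess\lambda(X,X)+w\,\II(X,X).
\end{equation}
Along the geodesic $s\mapsto G^{s-\lambda}v$, in a parallel frame, let $J$ be the Jacobi tensor with $J(\lambda)=1$ and $J'(\lambda)=B$. Put $P=J(0)$ and $Q=J'(0)$. These are smooth functions of the $2$-jet of $\lambda$. Differentiating this family of geodesics gives
$$df_\lambda(X)=PX^\perp,\qquad\nabla_X\nu_\lambda=QX^\perp .$$

Call $\lambda$ {\it admissible} if $P$ is invertible and $A=QP^{-1}$ is positive definite. This condition is open in $C^2$. It means that $f_\lambda$ is a convex surface with normal $\nu_\lambda$. In that case $\det P>0$, and $B$ is the shape operator at $x$ of the parallel at distance $\lambda(x)$.

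When only $B$ varies, constancy of the Wronskian gives $\delta A=P^{-T}\,\delta B\,P^{-1}$. Hence
\begin{equation}\label{ell}
\delta\log\det A=\tr\big((P^TQ)^{-1}\delta B\big),\qquad P^TQ=P^TAP>0 .
\end{equation}
So $\det A$ is an elliptic operator in $\lambda$. Also, by (\ref{B}) and Riccati comparison,
\begin{equation}\label{comp}
\det A\ge K^s\ \text{ at a minimum of $\lambda$},\qquad \det A\le K^s\ \text{ at a maximum},
\end{equation}
provided the value $s$ of $\lambda$ there is at most $T$.

Fix $0<\alpha<1$, and let $\mathcal O\subset C^{2,\alpha}(\Sigma)$ be the open set of admissible $\lambda>1$. For $t\in[0,1]$ we study, in $\mathcal O$, the equation
\begin{equation}\label{eq}
\det A=\kappa_t(x,\lambda):=(1-t)\,e^{\lambda-2}K^{\lambda}(x)+tk .
\end{equation}
By elliptic regularity its solutions are smooth.

\subsection{A first bound}

\begin{lemma}\label{depth}
If $\lambda$ is smooth and admissible, $f_\lambda$ has the same datum as $f_0$. Moreover $\lambda\le T+c$, where $c>0$ depends only on $f_0$.
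\end{lemma}
\pf Work in universal covers. Lemma \ref{hemi}, applied in $E_0$ to the vector $v(x)$, gives a point $\iota(x)\in\tilde Z$ with $\phi_0\iota=\phi_\lambda$. The morphism $\iota$ is equivariant. It descends to a local homeomorphism of the closed surface $Z$, so it is a covering, and hence a homeomorphism of $\tilde Z$. It fixes the critical points of $\lambda$.

If no $c$ exists, there are $T_n$, $\lambda_n$ and maximum points $x_n$ with $\lambda_n(x_n)-T_n\to\infty$. Using deck transformations, assume $x_n\to x$. We have $\nu_{\lambda_n}(x_n)=G^{T_n-\lambda_n(x_n)}\nu_0(x_n)$. By Lemma \ref{far}, the hemispheres $H_{x_n}$ of $f_{\lambda_n}$ exhaust $\bM\setminus\{\eta\}$, where $\eta$ is the backward endpoint of $\nu_0(x)$. Composed with the maps $\iota$, their sections give sections of $\phi_0$ through $x_n$. These patch to a section $\sigma$ of $\phi_0$ over $\bM\setminus\{\eta\}$.

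If $\sigma$ is onto, then $\phi_0$ is injective. So $\pi_1(Z)$ injects into the stabiliser of $\eta$ in $\Gamma$, which is cyclic. Otherwise the image of $\sigma$ has a boundary point. This point lies over $\eta$, and (G) extends $\sigma$ to the sphere, so $\tilde Z$ is a sphere. Both conclusions contradict $\chi(Z)<0$.\fin

From now on put $L=2+\log\big((a^2+1)/k\big)$, and fix $T>L+\pi+c$.

\subsection{Compactness}\label{nondeg}

\begin{proposition}\label{cpt}
The solutions $(t,\lambda)$ of (\ref{eq}) form a compact subset of $[0,1]\times\mathcal O$.
\end{proposition}
\pf {\sl Estimates.} We have $1<\lambda\le T+c$, and $0<B\le a\coth a$ by (\ref{ric}). At a non-zero maximum of $|\nabla\lambda|$, the unit vector $X$ along $\nabla\lambda$ satisfies $\Hess\lambda(X,X)=0$ and $|X^\perp|=w$. Then (\ref{B}) gives $\II(X,X)\le w\,a\coth a$. So $w$ is bounded away from $0$, and by (\ref{B}) again $\Hess\lambda$ is bounded.

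Write (\ref{eq}) as $\det Q-\kappa_t\det P=0$. By (\ref{ell}), the derivative of the left side with respect to $B$, at a solution, is the positive definite matrix $(\det Q)(P^TQ)^{-1}$. It is bounded, because the $2$-jet of $\lambda$ stays in a compact set. Its determinant is $\kappa_t\ge k/e$. So the equation is uniformly elliptic along solutions.

Differentiating in a chart, each first derivative of $\lambda$ satisfies a uniformly elliptic equation $a^{ij}\partial_{ij}\varphi=\psi$, with $\varphi$ and $\psi$ bounded. In dimension two, this gives an interior $C^{1,\beta}$ bound on $\varphi$ for some $\beta>0$ \cite[Theorem 12.4]{GT}. Schauder estimates then bound all derivatives of $\lambda$.

Thus any sequence of solutions subconverges smoothly to some $(t,\lambda)$ with $\lambda\ge1$, $w>0$, $P^TQ\ge0$ and $\det Q=\kappa\det P$. Here $\kappa=\kappa_t(\cdot,\lambda)$ is a smooth positive function on $Z$.

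\smallskip{\sl The limit is admissible.} We must show that $\det P$ has no zero. By the Gauss equation and Gauss--Bonnet, the surfaces in the sequence have area at least $2\pi|\chi(Z)|/a^2$. So $\det P\not\equiv0$, and it suffices to prove that its zero set is open.

Since $P^TQ\ge0$ and $\ker P\cap\ker Q=0$, the operator $P+Q$ is invertible. The operator $S=P(P+Q)^{-1}$ is a limit of operators $(1+A)^{-1}$. So it is symmetric, $0\le S\le1$, and $\det(1-S)=\kappa\det S$. At a zero of $\det P$, its eigenvalues are therefore $1$ and $0$. Near this point take corresponding smooth unit eigenvectors $e_1,e_2$, and put
$$\omega^i=\langle df_\lambda,e_i\rangle,\qquad\psi^i=\langle\nabla\nu_\lambda,e_i\rangle,\qquad\theta=\langle\nabla e_1,e_2\rangle .$$
Then $(\omega^1,\psi^2)$ is a coframe, and
$$\omega^2=\rho\,\psi^2,\qquad\psi^1=\kappa\rho\,\omega^1,$$
where $\rho\ge0$ is smooth and vanishes exactly where $\det P$ does.

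Let $\equiv$ denote equality modulo $\rho$ times smooth forms. Ambient curvature terms are multiples of $\omega^1\wedge\omega^2\equiv0$, and also $\psi^1\wedge\psi^2\equiv0$. The structure equations therefore give
$$d\omega^2=\omega^1\wedge\theta,\qquad d\psi^1\equiv\theta\wedge\psi^2,\qquad d\theta\equiv0 .$$
Write $d\rho=\rho_1\omega^1+\rho_2\psi^2$. The first two equations say that $\theta\equiv-\kappa\rho_2\,\omega^1+\rho_1\psi^2$. The third then becomes
$$\rho_{11}+\kappa\rho_{22}+c_1\rho_1+c_2\rho_2+c_0\rho=0,$$
with smooth coefficients. By the strong maximum principle, the non-negative function $\rho$ vanishes near any of its zeros, as required.

Finally, $\min\lambda=1$ is impossible. At such a minimum, (\ref{comp}) gives $\det A\ge K^1>\kappa_t(x,1)$.\fin

\subsection{The initial equation}

\begin{proposition}\label{start}
For $t=0$, the only solution of (\ref{eq}) is $\lambda\equiv2$, and it is non-degenerate.
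\end{proposition}
\pf Let $\lambda$ be a solution and $q$ a maximum point. Where $\lambda\ge L$ we have $\det A\ge a^2+1$, so the metric induced by $f_\lambda$ has intrinsic curvature at least $1$ there. As $\chi(Z)<0$, the set $\{\lambda\le L\}$ is non-empty. By Bonnet--Myers, a shortest path to $q$ from this set has length at most $\pi$. Let $p$ be its initial point.

For $x$ on this path, consider the geodesic $\gamma_x$ of $E_0$ which leaves $x\in\Sigma$ with velocity $-v(x)$ and has length $\lambda(x)$. For $x=p$ it exists and stays in $\{r\ge T-L\}$. As long as $\gamma_x$ exists, its endpoint traces a lift of the path, and so has height at least $T-L-\pi$. If $\gamma_x$ touched the level $0$, we would have
$$\lambda(x)\ge T+(T-L-\pi)>T+c,$$
contrary to Lemma \ref{depth}. By continuity, $\gamma_x$ exists all the way to $x=q$. There it is vertical, and so $\lambda(q)\le L+\pi<T$.

Now (\ref{comp}) applies at both extrema. It gives $e^{\lambda-2}\le1$ at the maximum and $e^{\lambda-2}\ge1$ at the minimum. Thus $\lambda\equiv2$, which is indeed a solution.

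On a constant $s\le T$, the operator $\log\det A-\log\kappa_0$ takes the value $2-s$. Its linearisation at $\lambda\equiv 2$ is therefore elliptic with zeroth order coefficient $-1$, and so is invertible.\fin

\subsection{Proof of Theorem \ref{closed}}

The map $\Psi_t(\lambda)=\log\det A-\log\kappa_t$ is smooth from $[0,1]\times\mathcal O$ to $C^{0,\alpha}(\Sigma)$. By (\ref{ell}), each $\Psi_t$ is Fredholm of index $0$. The zero set of $\Psi$ is compact, so $\Psi$ is proper on a closed neighbourhood of it. For such a family, Smale's degree modulo $2$ is defined and independent of $t$ \cite{Sm}. By Proposition \ref{start} it equals $1$. Hence $\Psi_1$ has a zero $\lambda$. The surface $f_\lambda$ is a $k$-surface, and it has the required datum by Lemma \ref{depth}.\fin

\section{Approximation by closed surfaces}

\begin{proposition}\label{approx}
Let $(Y^i,y^i)$ be finitely many simply connected, non-exceptional pointed data. There are closed convex surfaces $Z_n\to N$ with $\chi(Z_n)<0$, and points $z_n^i\in\tilde Z_n$, such that the data $(\tilde Z_n,z_n^i)$ converge to $(Y^i,y^i)$ for every $i$.
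\end{proposition}

\subsection{Rational maps}

Give $Y^i$ the complex structure for which $\phi^i:Y^i\to\CP$ is holomorphic. As $Y^i$ is not exceptional, it is not a sphere. So it is the disc or the plane, and we take $y^i$ as the origin.

\begin{lemma}\label{runge}
Let $O^i\subset Y^i$ be relatively compact discs centred at $y^i$. There are a rational map $R$ and disjoint embeddings of neighbourhoods of the $\bar O^i$ in $\CP$, under which $R$ restricts to $\phi^i$.
\end{lemma}
\pf Place slightly larger closed discs disjointly in $\mathbb C$ by affine maps. The $\phi^i$ define a meromorphic function near their union. Subtract its principal parts, approximate the remainder by a polynomial using Runge's theorem, and add the principal parts back. This gives rational maps $R$ converging uniformly to $\phi^i$ in the spherical metric. Now $\phi^i$ has no critical point. So for a close approximation there is a branch of $R^{-1}\circ\phi^i$ which is $C^1$-close to the inclusion near $\bar O^i$. These branches are the required embeddings.\fin

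\subsection{Necks}

\begin{lemma}\label{neck}
Let $D$ be a round disc, and put $\Delta_T=\{\exp_o(T\zeta):\zeta\notin D\}$. There is $\gamma\in\Gamma$ such that, for all large $T$, the discs $\Delta_T$ and $\gamma\Delta_T$ are disjoint and lie on a smooth convex sphere in $M$. Near them, this sphere and its outward normal agree with those of the metric spheres of radius $T$ about $o$ and $\gamma o$.
\end{lemma}
\pf Since closed geodesics are dense, some $\gamma\in\Gamma\setminus\{1\}$ has both fixed points in $D$. Replacing it by a power, we get from (\ref{bus}) that $b_\zeta(\gamma^{\pm1}o)>2$ for all $\zeta\notin D$. Put $r_1=d(\cdot,o)$ and $r_2=d(\cdot,\gamma o)$. Then $r_2-r_1>2$ on $\Delta_T$, and $r_1-r_2>2$ on $\gamma\Delta_T$.

Choose a smooth function $\mu$ with $|\mu'|\le1$ and $\mu(s)=|s|$ for $|s|\ge1$. Put
$$F=\tfrac12\big(r_1+r_2-\mu(r_1-r_2)\big).$$
Then $F=r_1$ near $\Delta_T$ and $F=r_2$ near $\gamma\Delta_T$. With $\beta=\frac12(1-\mu')\in[0,1]$,
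\begin{align*}
dF&=\beta\,dr_1+(1-\beta)\,dr_2,\\
\Hess F&=\beta\Hess r_1+(1-\beta)\Hess r_2-\tfrac12\mu''\,(dr_1-dr_2)^2 .
\end{align*}
Now $|dr_1-dr_2|\to0$ at infinity, and $\Hess r_i\ge g-dr_i^2$, where $g$ is the metric. So for large $T$, the level $\{F=T\}$ is a radial graph about $o$ with principal curvatures at least $1/2$.\fin

The annulus between $\Delta_T$ and $\gamma\Delta_T$ on this sphere is the {\it neck} of $D$.

\subsection{Proof of Proposition \ref{approx}}

Fix discs $O^i$ and a small $\varepsilon>0$, and apply Lemma \ref{runge}. Choose a finite set $\mathcal C\subset\CP\setminus\bigcup\bar O^i$, with at least three points, containing the critical points of $R$. We require that each point of $\bigcup\partial O^i$ be joined to $\mathcal C$ by a path whose image under $R$ has length at most $\varepsilon$.

For $p\in\mathcal C$, take a round disc $D_p$ of radius at most $\varepsilon$ about $R(p)$. Let $U_p$ be the component of $R^{-1}(D_p)$ containing $p$. For small radii, the $\bar U_p$ are disjoint discs avoiding the $\bar O^i$, and $R$ has the form $z\mapsto z^{m_p}$ near each of them. Put $X=\CP\setminus\bigcup U_p$.

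Take $T$ large enough for Lemma \ref{neck} to apply to every $D_p$. Immerse $X$ in $M$ by $x\mapsto\exp_o(TR(x))$. This immersion is locally convex, and its normal at $x$ points to $R(x)$.

Take two copies of $X$ and project them to $N$. For each $p$, join the two copies of $\partial U_p$ by the $m_p$-fold cover of the neck of $D_p$. This is possible because $\Delta_T$ and $\gamma\Delta_T$ have the same projection in $N$. The result is a smooth closed convex surface $Z\to N$, with
$$\chi(Z)=2(2-|\mathcal C|)<0 .$$
Lift the $\bar O^i$ to one component of the preimage in $\tilde Z$ of the first copy of $X$. For a suitable lift $\tilde Z\to M$, we have $\phi=\phi^i$ on each of them. We claim:
\begin{itemize}
\item[$(*)$] If $x\in\partial O^i\subset\tilde Z$, no section over the round disc of radius $4\varepsilon$ about $\phi(x)$ passes through $x$.
\end{itemize}
Indeed, there is a path in $X$ which goes from $x$ to some $\partial U_p$ and then once around it, and whose image under $R$ stays within $3\varepsilon$ of $\phi(x)$. A section would lift this path to $\tilde Z$, and would lift the loop $\partial U_p$ to a closed loop. But $\partial U_p$ is a non-separating simple closed curve in $Z$, so it is not null-homotopic.

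Now let the discs $O_n^i$ exhaust $Y^i$, take $\varepsilon=1/n$, and call the resulting surface $Z_n$. Let $z_n^i$ be the image of $y^i$ in $\tilde Z_n$. By construction $(\tilde Z_n,z_n^i)$ carries $(Y^i,y^i)$.

Suppose that a subsequence carries $(Y',y')$, and let $O'\ni y'$ be connected, open and relatively compact. Through each point of $O'$ there is a section over a round disc of fixed radius centred at its image. We may take all these sections inside one relatively compact set. By $(*)$, $\iota_n(O')$ avoids $\partial O_n^i$ for large $n$. Moreover $\iota_n(y')=z_n^i$ for large $n$, because $\phi_n(z_n^i)$ is constant. So $\iota_n(O')\subset O_n^i\subset Y^i$. These pointed morphisms $O'\to Y^i$ patch to a pointed morphism $Y'\to Y^i$.\fin

\subsection{Proof of Theorem A}

Let $(Y,y)$ be simply connected and non-exceptional. By Proposition \ref{approx} and Theorem \ref{closed}, it is a limit of data of closed $k$-surfaces. By Theorem \ref{conv}(b), it has a solution. The other assertions are Lemma \ref{barrier}, Proposition \ref{uniq} and Theorem \ref{conv}.\fin

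\section{Density of periodic leaves}

Theorem B(i) follows from the next statement.

\begin{theorem}\label{dense}
There are compact leaves $L_n$, with $\chi(L_n)\to-\infty$, such that every point of $\cN$ is a limit of points $x_n\in L_n$.
\end{theorem}
\pf Apply Proposition \ref{approx}, Theorem \ref{closed} and Theorem A to the data of finitely many points of $\cN$. We obtain a single closed $k$-surface whose leaf passes as near as we wish to all of them. Choose a dense sequence in $\cN$, and let $L_n$ be such a leaf passing within $1/n$ of its first $n$ terms.

It remains to estimate $\chi(L_n)$, since a closed $k$-surface may cover its leaf many times. By the Gauss equation, $-2\pi\chi(L_n)\ge(1-k)\operatorname{area}(L_n)$. So it suffices to show that the area tends to infinity.

Round discs are non-exceptional data, and they are not data of tubes. As $\Gamma$ is countable, their solutions give uncountably many distinct leaves which are $k$-surfaces. In each, choose a closed disc embedded in $N$. For some $\delta>0$, infinitely many of these discs have area greater than $\delta$. Take $m$ of them. They are disjoint compact subsets of $\cN$, and each is a smooth limit of discs in $L_n$. For large $n$, the approximating discs are embedded and disjoint in $L_n$, and each has area greater than $\delta$. So $\liminf\operatorname{area}(L_n)\ge m\delta$ for every $m$.\fin

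\section{Genericity of dense leaves}

We prove Theorem B(ii). Let $(U_j)$ be a countable basis of non-empty open sets of $\cN$. Let $V_j$ be the union of the leaves meeting $U_j$, which is open. It contains $L_n$ for all large $n$, so it is dense by Theorem \ref{dense}. The set of points with dense leaf is $\bigcap V_j$, which is a dense $G_\delta$ by Baire's theorem.\fin

\section{Stability}

We prove Theorem B(iii). After rescaling $h$, Theorem A applies to $(h,l)$. The two metrics on $M$ are bi-Lipschitz, so the Morse lemma for geodesics identifies their ideal boundaries by a $\Gamma$-equivariant homeomorphism. They therefore have the same data, the same exceptional data, and the same convergent sequences of data.

Send each pointed solution for the first metric to the pointed solution for $(h,l)$ with the same datum. By Theorem A, this is a homeomorphism between the two spaces $\cM$. It commutes with $\Gamma$ and with changes of base point in $Y$. So it descends to a homeomorphism of the quotients which takes leaves to leaves.\fin

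\begin{thebibliography}{MM}
\bibitem[An]{An} M. T. Anderson, {\it The Dirichlet problem at infinity for manifolds of negative curvature}, J. Differential Geom. 18 (1983), 701--721.
\bibitem[Bo]{Bo} B. H. Bowditch, {\it Geometrical finiteness with variable negative curvature}, Duke Math. J. 77 (1995), 229--274.
\bibitem[GT]{GT} D. Gilbarg and N. S. Trudinger, {\it Elliptic partial differential equations of second order}, 2nd ed., Springer, 1983.
\bibitem[Ku]{Ku} R. S. Kulkarni, {\it On the principle of uniformization}, J. Differential Geom. 13 (1978), 109--138.
\bibitem[KP]{KP} R. S. Kulkarni and U. Pinkall, {\it A canonical metric for M\"obius structures and its applications}, Math. Z. 216 (1994), 89--129.
\bibitem[L1]{L1} F. Labourie, {\it Probl\`emes de Monge-Amp\`ere, courbes holomorphes et laminations}, Geom. Funct. Anal. 7 (1997), 496--534.
\bibitem[L2]{L2} F. Labourie, {\it Un lemme de Morse pour les surfaces convexes}, Invent. Math. 141 (2000), 239--297; arXiv:math/9907051.
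\bibitem[PR]{PR} D. Pohl and O. Roth, {\it Universal locally univalent functions and universal conformal metrics with constant curvature}, arXiv:1709.10454.
\bibitem[RS]{RS} H. Rosenberg and G. Smith, {\it Degree theory of immersed hypersurfaces}, arXiv:1010.1879.
\bibitem[Sm]{Sm} S. Smale, {\it An infinite dimensional version of Sard's theorem}, Amer. J. Math. 87 (1965), 861--866.
\bibitem[S1]{S1} G. Smith, {\it On the asymptotic Plateau problem in Cartan--Hadamard manifolds}, arXiv:2107.14670.
\bibitem[S2]{S2} G. Smith, {\it Quaternions, Monge--Amp\`ere structures and $k$-surfaces}, arXiv:2210.02664.
\end{thebibliography}

\end{document}
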